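\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Bn}{\overline B}
\newcommand{\rstabn}{\overline{\operatorname{rstab}}}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\bb}{\mathfrak b}

\begin{document}

\title[Integral closures of powers]{Upper and lower bounds for the regularity and stabilization of integral closures of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regularity defect and the stabilization index of the ideals $\overline{I^s}$ can be doubly exponential in the number of variables, and we lower the base of the second exponential in the known upper bound. Let $I\subset K[x_1,\ldots,x_n]$, $n\ge3$, be generated by forms of degree at most $d$. Both invariants are at most $(4d)^{nF_n}$, where $F_n$ is the $n$th Fibonacci number. Over an infinite field, both can have order at least $d^{3^{\lfloor(n-8)/3\rfloor}}$ for fixed $n\ge8$. The proofs compare the two invariants, in both directions, with the largest regularity of an ideal generated in bounded degree. For that classical quantity we obtain the upper bound $(4d)^{F_{n-1}}$ and a lower bound of order $d^{3^{\lfloor(n-2)/3\rfloor}}$.
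\end{abstract}

\maketitle

\section{Introduction}

For a homogeneous ideal $I$ in a polynomial ring, both $\reg I^s$ and $\reg\overline{I^s}$ agree with linear functions of $s$ once $s$ is large \cite{CHT,Kod,TW}. We study how far $\reg\overline{I^s}$ can lie above its linear term, and how late linearity can begin, when only the number of variables and the generating degree are known.

Throughout, $R=K[x_1,\ldots,x_n]$ has the standard grading and $I$ is a nonzero proper homogeneous ideal. We write $d(I)$ for the largest degree of a minimal generator, and $\rho(I)$ for the least value of $d(Q)$ over the homogeneous reductions $Q$ of $I$. By \cite{TW}, the defect $\reg\overline{I^s}-\rho(I)s$ is constant for $s\gg0$. As in \cite{TZ}, put
\[
 \Bn(I)=\max_{s\ge1}\{\reg\overline{I^s}-\rho(I)s\},
\]
and let $\rstabn(I)$ be the least $s_0\ge1$ such that the defect is constant for $s\ge s_0$.

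Hoa \cite{Hoa} gave a singly exponential bound for $\rstabn(I)$ when $I$ is monomial. Trung and Zhu \cite[Theorem~1.1]{TZ} treated arbitrary homogeneous ideals. Their bound for $\max\{\Bn(I)+1,\rstabn(I)\}$ is a polynomial in $d(I)$, of degree $16$ for $n=3$ and of degree $2n\cdot2^{n-2}$ for $n\ge4$. In characteristic zero they lower the latter degree to $(2n-1)2^{n-2}$. We replace the base $2$ by the golden ratio, and we show that the degree must grow exponentially with $n$. Let $F_1=F_2=1$ and $F_{j+2}=F_{j+1}+F_j$.

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] Over any field, if $d(I)\le d$, then
\[
 \max\{\Bn(I)+1,\rstabn(I)\}\le(4d)^{nF_n}.
\]
\item[(ii)] Let $K$ be infinite, $n\ge8$, $k=\lfloor(n-8)/3\rfloor$ and $d\ge2\cdot5^{k+1}$. There is an ideal $I$ with $d(I)\le d$ and
\[
 \min\{\reg\overline I-\rho(I),\ \rstabn(I)\}\ge\left\lfloor d/5^{k+1}\right\rfloor^{3^k}.
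\]
\end{enumerate}
\end{theorem}

For $n=3,4,5,6,10$, the bound in (i) has degree $6,12,25,48,550$ in $d$. The corresponding degrees in \cite{TZ}, over an arbitrary field, are $16,32,80,192,5120$. For $d=25^{k+1}$, the bound in (ii) equals $d^{3^k/2}$. Thus no singly exponential bound holds for $\rstabn(I)$, for $\Bn(I)$, or even for $\reg\overline I$.

Both parts come from new estimates for a classical function. Let $\RR(n,d)$ be the largest regularity of an ideal $I\subset R$ with $d(I)\le d$.

\begin{theorem}\label{thm:classical}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] Over any field, $\RR(n,d)<(4d)^{F_{n-1}}$ for all $d\ge1$.
\item[(ii)] If $K$ is infinite, $k=\lfloor(n-2)/3\rfloor$ and $d\ge4\cdot5^k$, then
\[
 \RR(n,d)\ge\left\lfloor d/(2\cdot5^k)\right\rfloor^{3^k}.
\]
\end{enumerate}
\end{theorem}

The regularity bounds in \cite{CS,CFN,CDS} have exponents of order $2^n$. For the degrees of syzygies, Lazard \cite{Laz77,Laz92} improved Hermann's method \cite{Her} to an exponent $3^{n/2+o(n)}$. Doubly exponential lower bounds go back to Mayr and Meyer \cite{MM} and Bayer and Stillman \cite{BS}, and Yap \cite{Yap} reached an exponent $2^{n/2-o(n)}$. Theorem~\ref{thm:classical} improves the bases $\sqrt3$ and $\sqrt2$ to $(1+\sqrt5)/2$ and $3^{1/3}$. The exponents $1,2,3$ that part (i) gives for $n=3,4,5$ are optimal. This follows from part (ii) for $n=3,5$, and from Caviglia's ideals of regularity $d^2-1$ \cite{Cav} for $n=4$; see also \cite{CF}.

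We pass to integral closures by showing that a normal graded domain is the syzygy module of an ideal of controlled degree. This also improves the bound $e^{2^{r-1}}$ of \cite[Theorem~1.3]{TZ} and removes its hypothesis of geometric integrality.

\begin{theorem}\label{thm:normalization}
The normalization $C$ of a standard graded domain of dimension $r\ge3$ and multiplicity $e$ over a field satisfies $\reg C<(2e^2)^{F_{r-1}}$.
\end{theorem}

We do not determine the optimal base in Theorem~\ref{thm:main}. We prove that it equals the optimal base for the classical problem. Let $\NN(n,d)$ be the largest value of $\max\{\Bn(I)+1,\rstabn(I)\}$ for $I\subset R$ with $d(I)\le d$, and put
\[
 \varepsilon_n=\limsup_{d\to\infty}\frac{\log\RR(n,d)}{\log d},\qquad
 \bar\varepsilon_n=\limsup_{d\to\infty}\frac{\log\NN(n,d)}{\log d}.
\]

\begin{corollary}\label{cor:growth}
Over an infinite field, $\bar\varepsilon_n\le n\varepsilon_{n+1}$ and $\varepsilon_n\le n\bar\varepsilon_{n+6}$ for $n\ge3$. Consequently,
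\[
 3^{1/3}\le\limsup_{n\to\infty}\bar\varepsilon_n^{\,1/n}
 =\limsup_{n\to\infty}\varepsilon_n^{1/n}\le\frac{1+\sqrt5}2.
\]
\end{corollary}

Section~\ref{sec:prelim} recalls the reduction to one generating degree and turns certain reflexive modules into syzygy modules of ideals. Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:lower} constructs the examples and completes the proofs.

\section{Equigenerated reduction and syzygy modules}
\label{sec:prelim}

A purely transcendental extension of $K$ does not change regularity and commutes with integral closure. We therefore assume from now on that $K$ is infinite. All modules are finitely generated, and $\reg0=-\infty$. For an exact sequence $0\to M'\to M\to M''\to0$ of graded modules, we have \cite[Corollary~20.19]{Eis}
\begin{gather*}
 \reg M\le\max\{\reg M',\reg M''\},\qquad
 \reg M'\le\max\{\reg M,\reg M''+1\},\\
 \reg M''\le\max\{\reg M,\reg M'-1\}.
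\end{gather*}
If a module is finite over a polynomial subring generated by linear forms, its local cohomology, and hence its regularity, can be computed over that subring.

We use two facts from \cite[Lemma~2.1 and Proposition~2.3]{TZ}. Here $(I_a)$ is the ideal generated by the forms of degree $a$ in $I$.

\begin{lemma}[Trung--Zhu]\label{lem:TZ}
For every $s\ge1$, the following hold.
\begin{enumerate}
\item[(i)] If $a\ge d(I)$, then $\reg\overline{(I_a)^s}=\max\{\reg\overline{I^s},as\}$.
\item[(ii)] If $\rho=\rho(I)$, then $\reg\overline{(I_\rho)^s}=\reg\overline{I^s}$.
\end{enumerate}
\end{lemma}

Let $P$ be a standard graded polynomial ring in $r\ge2$ variables. The module $P^N$ always has its basis in degree zero. For a graded torsion-free $P$-module $M$ of rank $e$, define $c(M)$ by
\[
 (\textstyle\bigwedge^eM)^{**}\simeq P(-c(M)).
\]
Thus $-c(M)$ is the first Chern class. It is additive on short exact sequences, and $c(M(-1))=c(M)+e$. If $M'\subseteq M$ has full rank, then $c(M)\le c(M')$. If $M\subseteq P^N$, there is a nonzero map $P(-c(M))\to P$, so $c(M)\ge0$. Shifting degrees gives
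\begin{equation}\label{eq:chern}
 M\subseteq P(j)^N\quad\Longrightarrow\quad -c(M)\le j\rank M.
\end{equation}

Call a graded module \emph{primitive} if it is isomorphic to a graded submodule $Z\subseteq P^N$ with $P^N/Z$ torsion-free. A primitive module is a second syzygy, so it is reflexive. Conversely, suppose that $Z$ is reflexive and that a homogeneous map $Z\to P^N$ is split injective at every prime of height one. By the depth lemma, its cokernel has no associated prime of height at least two. The cokernel is therefore torsion-free, and $Z$ is primitive.

The next lemma is a form of Bourbaki's theorem \cite{Bou} that keeps track of degrees.

\begin{lemma}\label{lem:bourbaki}
Let $Z$ be primitive of rank $e\ge1$, and put $c=c(Z)$. There is an exact sequence
\[
 0\longrightarrow Z\longrightarrow P^{e+1}\longrightarrow\bb(c)\longrightarrow0,
\]
where $\bb\ne0$ is an ideal generated by $e+1$ forms of degree $c$. In particular, $\reg Z\le\RR(r,\sigma)$ for every $\sigma\ge\max\{c,1\}$.
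\end{lemma}
\begin{proof}
Let $\Omega\subseteq\mathbb P^{r-1}$ be the open set on which the sheaf of $P^N/Z$ is locally free. Its complement has codimension at least two. At each point of $\Omega$, the fiber of $Z$ is an $e$-dimensional subspace of the fiber of $P^N$. The $(e+1)\times N$ matrices that are not injective on this subspace form a closed set of codimension two. By a dimension count on the incidence variety, a general matrix over $K$ is injective on all fibers of $Z$ outside a set of codimension at least two.

The resulting map $Z\to P^{e+1}$ is split injective in height one. Its cokernel is torsion-free of rank one, so it equals $\bb(c')$ for an ideal $\bb$ whose elements have no common factor. Additivity gives $c'=c$. If $c=0$, then $\bb=P$ and $Z\simeq P^e$. Otherwise
\[
 \reg Z\le\max\{0,\reg\bb-c+1\}\le\RR(r,\sigma).\qedhere
\]
\end{proof}

\section{Elimination and normalization}
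\label{sec:upper}

In this section, we bound $\RR(n,d)$ by eliminating one variable at a time. We then show that normal algebras and their Koszul cycles are primitive, so that Lemma~\ref{lem:bourbaki} applies to them.

\subsection{General regularity bounds}

Let $\phi:G\to W$ be a homogeneous map of rank $r$ between graded free modules over a polynomial ring. For integers $\sigma,a\ge1$, we say that $\phi$ has \emph{type} $(\sigma,a)$ if
\begin{enumerate}
\item[(a)] $W$ is generated in nonnegative degrees, and the degrees of any $r$ members of a homogeneous basis of $G$ have sum at most $\sigma$;
\item[(b)] the homogeneous elements of $\ker\phi$ of degree at most $a$ generate a submodule of $\ker\phi$ of full rank.
\end{enumerate}
These conditions persist when $\sigma$ and $a$ increase.

As in \cite{Her,Laz77}, we eliminate a variable by means of monic determinants and Cramer's rule. The gain comes from following $a$ separately from $\sigma$: in each step only $\sigma$ grows multiplicatively.

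\begin{lemma}[Elimination of a variable]\label{lem:elimination}
Let $\phi$ have type $(\sigma,a)$ over a polynomial ring $S$ in $m\ge3$ variables. There is a map $\phi^+$ of type $(\sigma a,a+2\sigma)$ over a polynomial ring in $m-1$ variables such that
\[
 \reg\ker\phi\le\max\{a,\reg\ker\phi^+\}.
\]
\end{lemma}
\begin{proof}
Put $E=\ker\phi$. Keeping only $r$ independent rows of $\phi$ does not change $E$, so we may assume that $\rank W=r$. Let $g_1,g_2,\ldots$ be the basis of $G$. For a set $\Lambda$ of $r$ columns, let $\Delta_\Lambda$ be the corresponding minor, an empty determinant being $1$. Every nonzero $\Delta_\Lambda$ has degree at most $\sigma$. Let $\delta_\Lambda$ be the quotient of $\Delta_\Lambda$ by the greatest common divisor of all these minors. The ideal $\mathfrak d$ generated by the $\delta_\Lambda$ defines a set of codimension at least two in $\mathbb P^{m-1}$, possibly empty. For each set $\Gamma$ of $r+1$ columns, Cramer's rule gives
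\[
 c_\Gamma=\sum_{j\in\Gamma}\pm\delta_{\Gamma\setminus\{j\}}\,g_j\in E.
\]

Fix $\Lambda_0$ with $\Delta_{\Lambda_0}\ne0$, and let $G'$ be the span of the $g_j$ with $j\in\Lambda_0$. By (b), $E$ contains a graded free submodule $E'$ of full rank generated in degrees at most $a$. The maps
\begin{equation}\label{eq:square}
 E'\longrightarrow G/G',\qquad G'\longrightarrow W
\end{equation}
are given by square matrices with nonzero determinants. Denote their cokernels by $G^+$ and $W^+$. Choose a line in $\mathbb P^{m-1}$ that misses $V(\mathfrak d)$ and contains a point at which neither determinant vanishes. Take coordinates $x,y_1,\ldots,y_{m-1}$ in which the line is $V(y_2,\ldots,y_{m-1})$ and the point is $V(y_1,\ldots,y_{m-1})$. Put $S^+=K[y_1,\ldots,y_{m-1}]$.

Modulo all the $y_i$, the maps \eqref{eq:square} remain injective and have cokernels of finite length. Hence $G^+$ and $W^+$ are finite over $S^+$ and have vanishing $\operatorname{Tor}_1^{S^+}(-,K)$, so they are free over $S^+$. The module $W^+$ lies in nonnegative degrees and has rank $\deg\Delta_{\Lambda_0}\le\sigma$. Modulo the $y_i$, the first map in \eqref{eq:square} is bijective in each degree $\ge a$, because its source has dimension $\rank E'$ there and its target has no larger dimension. Thus $G^+$ has a basis in degrees less than $a$.

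Let $\phi^+:G^+\to W^+$ be the $S^+$-linear map induced by $\phi$. It has rank at most $\sigma$, so it satisfies (a) with $\sigma a$ in place of $\sigma$. Its kernel is $(G'\oplus E)/(G'\oplus E')\simeq E/E'$. Since $\reg E'\le a$, the regularity inequality follows.

It remains to prove (b) for $\phi^+$. Let bars denote reduction modulo $y_2,\ldots,y_{m-1}$, and let $v=\sum_jv_jg_j\in\ker\bar\phi$. If $\bar\delta_\Lambda\ne0$, then $\bar\Delta_\Lambda\ne0$, because the common divisor of the minors divides $\Delta_{\Lambda_0}$. With suitable signs, the vector
\[
 \bar\delta_\Lambda v-\sum_{j\notin\Lambda}\pm v_j\,\bar c_{\Lambda\cup\{j\}}
\]
lies in $\ker\bar\phi$ and is supported on $\Lambda$, so it is zero. Therefore $\bar{\mathfrak d}v$ lies in the image of $E\to\bar G$. The ideal $\bar{\mathfrak d}\subseteq K[x,y_1]$ has no projective zero and is generated in degrees at most $\sigma$. It contains two coprime forms of degree $\sigma$, and hence all forms of degree $2\sigma-1$. Thus
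\begin{equation}\label{eq:lift}
 y_1^{2\sigma-1}v\ \text{ lifts to $E$ for every }v\in\ker\bar\phi.
\end{equation}

The kernel of $\bar\phi^+$ is a graded direct summand of the free $K[y_1]$-module $\bar G^+$. It therefore has a homogeneous basis in degrees less than $a$. Ranks of matrices do not increase under specialization, so this basis has at least $\rank\ker\phi^+$ members. Each member is represented by an element of $\ker\bar\phi$, since a representative may be changed by an element of $\bar G'$. Multiply these representatives by $y_1^{2\sigma-1}$ and lift them to $E$ by \eqref{eq:lift}. We obtain homogeneous elements of $\ker\phi^+$ of degree less than $a+2\sigma$. They are independent over $S^+$, because their reductions in $\bar G^+$ are independent over $K[y_1]$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}\textup{(i)}]
Let $\phi:G\to R$ be given by the minimal generators of $I$, where $d(I)\le d$. The Koszul relations have full rank in $\ker\phi$, so $\phi$ has type $(d,2d)$. Define
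\[
 \sigma_0=d,\quad a_0=2d,\qquad
 \sigma_{j+1}=\sigma_ja_j,\quad a_{j+1}=4\sigma_j.
\]
By induction, $2\le a_j\le2\sigma_j$, so $a_j+2\sigma_j\le a_{j+1}$. After $j\le n-2$ applications of Lemma~\ref{lem:elimination}, we therefore have a map of type $(\sigma_j,a_j)$ in $n-j$ variables. In two variables the kernel is free, and (b) forces its basis to lie in degrees at most $a_{n-2}$. Hence $\reg\ker\phi\le a_{n-2}$.

Now $a_0\le a_1=4d$ and $a_{j+2}=4\sigma_ja_j=a_{j+1}a_j$, so $a_j\le(4d)^{F_{j+1}}$. We conclude that
\[
 \reg I\le\max\{d,a_{n-2}-1\}<(4d)^{F_{n-1}}.\qedhere
\]
\end{proof}

\subsection{Normal algebras as syzygy modules}

The next lemma rests on a known global generation property of adjoint sheaves. In characteristic zero it follows from vanishing theorems. For the Frobenius trace method in positive characteristic, see \cite{Kee,Sch}. We include a proof in the form needed here.

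\begin{lemma}\label{lem:normal}
Let $P=K[z_1,\ldots,z_r]\subseteq C$ be a finite graded extension, where $r\ge2$ and $C$ is a normal domain. Then $C$ is a primitive $P$-module.
\end{lemma}
\begin{proof}
Since $C$ is normal, it is reflexive over $P$. Put $C^*=\operatorname{Hom}_P(C,P)$. It suffices to show that $(C^*)_0$ generates $C^*$ at every prime of height one. Indeed, a basis of $(C^*)_0$ then defines a map $C\to P^N$ that is split injective at these primes.

Suppose that $\operatorname{char}K=0$. Let $Y$ be a resolution of $\operatorname{Proj}C$ that is an isomorphism over the regular locus, and let $f:Y\to\mathbb P^{r-1}$ be the induced surjection. Koll\'ar's vanishing theorem \cite[Theorem~2.1]{Kol} gives $H^i(\mathbb P^{r-1},f_*\omega_Y(j))=0$ for all $i,j>0$. Hence $f_*\omega_Y(r)$ is $0$-regular, and so it is globally generated. Outside a set of codimension at least two, $f$ is finite, and duality identifies $f_*\omega_Y(r)$ with the sheaf of $C^*$. Since $C^*$ is reflexive, sections over this open set come from $(C^*)_0$. The assertion follows.

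Suppose that $\operatorname{char}K=p>0$. The $P$-algebra $C$ is defined over a finitely generated subfield of $K$, and its model is a normal domain by faithful flatness. Primitivity is preserved by field extension. We may thus assume that $K$ is finite over $K^p$.

Choose homogeneous $P$-generators $w_1,\ldots,w_l$ of $C^*$ and a power $q$ of $p$ exceeding their degrees. An additive map $\psi$ is called $q^{-1}$-linear if $\psi(f^qg)=f\psi(g)$. Fix a nonzero $q^{-1}$-linear map $\theta:K\to K$. Define $\Tr:P\to P$ by
\[
 \Tr\bigl(\lambda z^{q\beta}(z_1\cdots z_r)^{q-1}\bigr)=\theta(\lambda)z^\beta
 \qquad(\lambda\in K,\ \beta\in\mathbb N^r),
\]
and send all other terms to zero. By duality for the Frobenius map of $P$, every $q^{-1}$-linear map from a $P$-module to $P$ has the form $\Tr\circ w$ with $w$ linear over $P$. The same holds after localization. Define a $q^{-1}$-linear map
\[
 \kappa:C^*\longrightarrow C^*,\qquad \kappa(w)(g)=\Tr(w(g^q)).
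\]
If $w$ has degree $j$, then $\kappa(w)$ is zero or has degree $(j-r(q-1))/q$. The image of $\kappa$ is generated over $P$ by the elements $\kappa(\lambda z^\alpha w_i)$ with $\lambda\in K$ and all $\alpha_j<q$. The nonzero ones have integer degree less than $1$.

Let $\mathfrak p\subset P$ have height one. The ring $C_{\mathfrak p}$ is regular, so there is a $q^{-1}$-linear map $\psi:C_{\mathfrak p}\to C_{\mathfrak p}$ with $\psi(g^q)=g$. Given $w'\in C^*_{\mathfrak p}$, write $w'\circ\psi=\Tr\circ w$. Then $\kappa(w)=w'$. Hence $C^*_{\mathfrak p}$ is generated by elements of degree at most zero. Multiplying them by powers of a variable outside $\mathfrak p$ gives generators of degree zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalization}]
Let $P$ be a linear Noether normalization of the given domain $A$, so that $\rank_PC=e$. If $e=1$, then $C=P$. Let $e\ge2$. As in \cite[Lemma~3.1]{TZ}, the spans of $A_0+\cdots+A_j$ over $\Frac P$ increase strictly until they fill $\Frac A$. Thus $C$ contains a free submodule $\bigoplus_{j=0}^{e-1}P(-d_j)$ with $d_j\le j$, and $c(C)\le\binom e2$. Lemmas~\ref{lem:normal} and~\ref{lem:bourbaki} give $\reg C\le\RR(r,\binom e2)$, and Theorem~\ref{thm:classical}(i) finishes the proof.
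\end{proof}

\subsection{Normalized Rees algebras}

Let $n\ge3$, and let $I$ be generated in one degree $\rho\ge2$. The algebra $A=R[It]$ is standard graded of dimension $n+1$ if $\deg x_i=1$ and $\deg t=1-\rho$. Its normalization is $C=\bigoplus_{s\ge0}\overline{I^s}t^s$.

A general $(n+1)$-dimensional subspace of $A_1=R_1\oplus I_\rho t$ generates a Noether normalization $P$ and projects onto $R_1$. Hence $P=K[z_0,\ldots,z_n]$, where
\[
 z_0=tf_0,\qquad z_i=x_i+tf_i\quad(1\le i\le n),
\]
with $f_i\in I_\rho$ and $f_0\ne0$. The following estimate is a simplified version of the Bezoutian argument in \cite[Lemma~3.10]{TZ}.

\begin{lemma}\label{lem:rees}
Put $e=\rank_PC$. Then $e\le2\rho^{n-1}$ and $c(C)\le n\rho^n$.
\end{lemma}
\begin{proof}
The rank $e$ is the multiplicity of $A$. As $j\to\infty$,
\[
 \dim_KA_j\le\sum_{s=0}^j\dim_KR_{j+(\rho-1)s}
 \sim\frac{\rho^n-1}{\rho-1}\cdot\frac{j^n}{n!}.
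\]
This gives $e\le2\rho^{n-1}$.

Put $L=\Frac P$ and $L'=\Frac A$. Since $t=z_0/f_0$, we have $L'=L(x_1,\ldots,x_n)$. The point $x=(x_1,\ldots,x_n)$ is a common zero of the polynomials
\[
 g_i(X)=(X_i-z_i)f_0(X)+z_0f_i(X)\in L[X]\qquad(1\le i\le n).
\]
Their Jacobian determinant at $x$ is an element of $R[t]$ whose value at $t=0$ is $f_0^n\ne0$. Therefore $L'/L$ is separable, and the $e$ conjugates of $x$ are distinct simple zeros of the $g_i$.

Write $g_i(X)-g_i(Y)=\sum_jh_{ij}(X,Y)(X_j-Y_j)$ with $\deg h_{ij}\le\rho$, and put $\Delta=\det(h_{ij})$. For conjugates $x',x''$ of $x$, the value $\Delta(x',x'')$ is zero if $x'\ne x''$, and is the Jacobian determinant if $x'=x''$. The $e\times e$ matrix of these values is thus invertible.

Choose an $L$-basis $u_1,\ldots,u_e$ of $L'$ among the monomials in $x$, proceeding by increasing degree, and put $d_i=\deg u_i$. Every monomial of degree $j$ is then a combination of the $u_i$ with $d_i\le j$. Since $\deg\Delta\le n\rho$, the image of $\Delta$ in $L'\otimes_LL'$ is $\sum\gamma_{ij}u_i\otimes u_j$, where $\gamma_{ij}=0$ for $d_i+d_j>n\rho$. Evaluation at the conjugates shows that $(\gamma_{ij})$ is invertible. Hence some permutation $\pi$ satisfies $d_i+d_{\pi(i)}\le n\rho$ for all $i$. The submodule $\bigoplus_iPu_i\subseteq C$ has full rank, so
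\[
 c(C)\le\sum_id_i\le\frac{n\rho e}2\le n\rho^n.\qedhere
\]
\end{proof}

\subsection{Transfer to the powers}

As in \cite{CHT}, we read the Betti numbers of all the ideals $\overline{I^s}$ from the Koszul homology of $C$. One regularity bound for this homology controls both invariants.

\begin{proposition}\label{prop:upper}
Let $n\ge3$ and $d(I)\le d$. Then
\[
 \max\{\Bn(I)+1,\rstabn(I)\}\le\RR\bigl(n+1,\,2^{n-1}(n+1)d^n\bigr)+1.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:TZ}(ii), we may assume that $I$ is generated in one degree $\rho\le d$. If $\rho=1$, then $\overline{I^s}=I^s$ has regularity $s$, and the assertion is clear. Let $\rho\ge2$ and retain the notation above. Put $\sigma=2^{n-1}(n+1)d^n$ and $\tau=\RR(n+1,\sigma)$.

Consider the Koszul complex of $x_1,\ldots,x_n$ on $C$ as a complex of graded $P$-modules. Its terms are $\mathcal K_i=C(-i)^{\binom ni}$. Let $Z_i$, $B_i$ and $H_i$ be its cycles, boundaries and homology, with $B_{-1}=0$. We have exact sequences
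\[
 0\longrightarrow Z_i(i)\longrightarrow C^{\binom ni}\longrightarrow B_{i-1}(i)\longrightarrow0.
\]
By Lemma~\ref{lem:normal}, the middle term is primitive and $B_{i-1}(i)\subseteq\mathcal K_{i-1}(i)$ embeds in a sum of copies of $P(1)$. An extension of torsion-free modules is torsion-free, so $Z_i(i)$ is primitive. By \eqref{eq:chern} and Lemma~\ref{lem:rees},
\[
 c(Z_i(i))\le\binom ni\bigl(c(C)+e\bigr)\le2^{n-1}(n+1)\rho^n\le\sigma.
\]
Lemma~\ref{lem:bourbaki} gives $\reg Z_i\le\tau+i$. Since $Z_0=C$, we also have $\reg\mathcal K_i\le\tau+i$. The presentations $B_i=\mathcal K_{i+1}/Z_{i+1}$ and $H_i=Z_i/B_i$ now give $\reg B_i\le\tau+i+1$ and
\[
 \reg H_i\le\tau+i.
\]

The variables $x_l$ annihilate $H_i=\operatorname{Tor}_i^R(K,C)$, so $z_l$ acts on it as $tf_l$. Therefore $H_i=\bigoplus_{j\ge i}H_{i,j}(-j)$ as a graded $P$-module, where
\[
 H_{i,j}=\bigoplus_{s\ge0}\operatorname{Tor}_i^R(K,\overline{I^s})_{\rho s+j}
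\]
is graded by $s$. In particular, $\reg H_{i,j}\le\tau+i-j\le\tau$. Moreover,
\begin{equation}\label{eq:defect}
 \reg\overline{I^s}-\rho s=\max\{j-i:(H_{i,j})_s\ne0\}.
\end{equation}
A nonzero $H_{i,j}$ has nonnegative regularity, which forces $j-i\le\tau$. Hence $\Bn(I)\le\tau$.

Each $H_{i,j}$ is generated in degrees at most $\tau$. If it vanishes in one degree $s>\tau$, then it has finite length. Its regularity is then its top degree, so it vanishes in every degree $s>\tau$. The set in \eqref{eq:defect} is therefore independent of $s>\tau$, and $\rstabn(I)\le\tau+1$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In this section, we construct ideals of large regularity. We then carry their regularity over to integral closures at the cost of six variables.

\subsection{Cubing with three variables}

The recursive scheme below follows Mayr--Meyer \cite{MM} and Yap \cite{Yap}, whose steps square an exponent. Our step cubes it and uses three variables. Its binomials are of the kind that define the monomial curves of large regularity in \cite{CF}.

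In this subsection, presentations need not be homogeneous. An \emph{$N$-system} over a polynomial ring is a finite module presentation with two kinds of relations. A \emph{short relation} has coefficients of degree at most one. A \emph{power relation} has the form $v'=a^Nv$, where $v,v'$ are generators and $a$ is a variable.

Given an $N^3$-system over $S$, we form an $N$-system over $S'=S[z_1,z_2,z_3]$. Keep all generators and short relations. Replace each power relation $v'=a^{N^3}v$ by four new generators $q,q_1,q_2,q_3$ and the relations
\begin{gather}
 q_1=a^Nq,\qquad q_2=z_2^Nq,\qquad q_3=z_1^Nq,\label{eq:g1}\\
 v=z_1^Nq_3,\qquad v'=z_3^Nq_3,\label{eq:g2}\\
 z_2q=z_1q_1,\qquad z_3q_3=z_1q_2.\label{eq:g3}
\end{gather}
The same variables $z_1,z_2,z_3$ serve for all power relations. Let $M$ and $M'$ be the modules presented by the old and new systems. For $f\in S'$, write $f(0)\in S$ for its value at $z_1=z_2=z_3=0$.

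\begin{lemma}\label{lem:cubing}
Let $v_0$ be a generator of the old system. If $f\in S$ annihilates $v_0$ in $M$, then it annihilates $v_0$ in $M'$. If $f\in S'$ annihilates $v_0$ in $M'$, then $f(0)$ annihilates $v_0$ in $M$.
\end{lemma}
\begin{proof}
In $M'$ we have $z_2q=a^Nz_1q$. Hence $z_3q_3=z_1z_2^Nq=a^{N^2}z_1q_3$, and
\[
 v'=z_3^Nq_3=a^{N^3}z_1^Nq_3=a^{N^3}v.
\]
Thus all old relations hold in $M'$, which proves the first assertion.

For the second, we define an $S$-linear map $\pi$ from the free $S'$-module on all the generators to $M$. For an old generator $v$, put $\pi(fv)=f(0)v$. For the generators attached to $v'=a^{N^3}v$, let $\lambda(f)\in S$ be the coefficient of $\xi^{2N}$ in $f(\xi,a^N\xi,a^{N^2}\xi)$, and put
\begin{align*}
 \pi(fq)&=\lambda(f)v,&\pi(fq_1)&=\lambda(a^Nf)v,\\
 \pi(fq_2)&=\lambda(z_2^Nf)v,&\pi(fq_3)&=\lambda(z_1^Nf)v.
\end{align*}
By construction, $\pi$ kills all $S'$-multiples of the old short relations and of \eqref{eq:g1}. It kills the multiples of \eqref{eq:g2} because
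\[
 \lambda(z_1^{2N}f)=f(0),\qquad\lambda(z_1^Nz_3^Nf)=a^{N^3}f(0).
\]
It kills the multiples of \eqref{eq:g3} because $z_2-a^Nz_1$ and $z_3z_1^N-z_1z_2^N$ vanish under the substitution defining $\lambda$. Hence $\pi$ factors through $M'$. Applying it to $fv_0=0$ gives $f(0)v_0=0$.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $k\ge0$ and $N\ge2$. In $3k+2$ variables there is a nonzero ideal $\bb$, generated by $m\le3\cdot5^k$ forms of one degree $\delta$, such that
\[
 1\le\delta\le2\cdot5^kN,\qquad \reg\bb\ge N^{3^k}.
\]
\end{proposition}
\begin{proof}
Put $T=N^{3^k}$. Start with the $T$-system over $K[t]$ with generators $v_0,v_1$ and relations $v_1=t^Tv_0$ and $v_1=0$. After $k$ steps we have an $N$-system over $K[t,\mathbf z]$, where $\mathbf z$ consists of $3k$ variables. By Lemma~\ref{lem:cubing},
\begin{equation}\label{eq:ann}
 t^T\in\operatorname{ann}(v_0)\subseteq(t^T,\mathbf z).
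\end{equation}
Each step replaces a power relation by five power relations and two short relations, and adds four generators for it. The final system therefore has $p=5^k+1$ generators and $3p/2-1$ relations.

Append to its presentation matrix a last column representing $v_0$. Homogenize every entry to degree $N$ with a new variable $h$. Over $P=K[t,\mathbf z,h]$, we obtain a nonzero homogeneous map $P^{3p/2}\to P(N)^p$. Its kernel $Z$ is primitive of rank less than $3p/2$. Additivity and \eqref{eq:chern}, applied to the image, give $c(Z)\le pN$.

The last coordinates of the kernel vectors of the inhomogeneous matrix form the ideal $\operatorname{ann}(v_0)$. By \eqref{eq:ann}, $Z$ contains a vector with last coordinate $t^Th^j$ for some $j$. Hence some minimal homogeneous generator of $Z$ has last coordinate $f\notin(\mathbf z)$. By \eqref{eq:ann} again, setting $\mathbf z=0$ and $h=1$ in $f$ gives a nonzero multiple of $t^T$. Thus $\reg Z\ge\deg f\ge T$.

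Let $\bb$ be the ideal of Lemma~\ref{lem:bourbaki}, so that $m=\rank Z+1$ and $\delta=c(Z)$. Since $\reg Z>0$, we have $\delta\ge1$ and $T\le\reg Z\le\reg\bb-\delta+1$. The bounds on $m$ and $\delta$ follow from $p\le2\cdot5^k$.
\end{proof}

\subsection{Transfer to integral closures}

We first pass to an ideal with three generators, by a device found in \cite{Cav,McC}. Its syzygies appear among the equations of its Rees algebra, as in the constructions of primes of large regularity in \cite{MP,CCMPV}. One more variable makes these syzygies appear in the integral closure of every power.

\begin{proposition}\label{prop:lower}
Let $\bb\ne0$ be an ideal of a polynomial ring $S$, generated by $m$ forms of degree $\delta\ge1$. In a polynomial ring with six more variables, there is an ideal $I$ generated in degree $m+\delta+3$ such that
\[
 \reg\overline I-\rho(I)\ge\reg\bb,\qquad\rstabn(I)\ge\reg\bb.
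\]
\end{proposition}
\begin{proof}
Write $\bb=(f_1,\ldots,f_m)$ and put $D=m+\delta+1\ge3$. In $S_1=S[u,v]$, let $J$ be generated by the three forms of degree $D$
\[
 g_1=u^D,\qquad g_2=v^D,\qquad g_3=\sum_{i=1}^mf_iu^iv^{m+1-i}.
\]
The quotient $S_1/J$ is finite over $S$ and is the direct sum of its components for the $(u,v)$-degree. The component of degree $2D-2$ is $(S/\bb)u^{D-1}v^{D-1}$. Hence $\reg J\ge\reg\bb+2D-2$. For the syzygy module $Z=\ker(S_1^3\to J(D))$, it follows that
\begin{equation}\label{eq:regZ}
 \reg Z\ge\reg\bb+D-1\ge\reg\bb+2.
\end{equation}

Every $(a_1,a_2,a_3)\in Z$ has its entries in $(u,v)$. Indeed, $uv$ divides $g_3$, so $a_1\in(v)$ and $a_2\in(u)$. The component of $\sum a_ig_i=0$ of $(u,v)$-degree $m+1<D$ shows that $a_3\in(u,v)$.

Put $S_2=S_1[y_1,y_2,y_3]$, $R=S_2[w]$ and $\rho=D+1$, and define
\[
 Q=(y_ig_j-y_jg_i:i<j)\subset R,\qquad L=Q+(w^\rho).
\]
The ideal $L$ is generated in degree $\rho$. It is also homogeneous for the $y$-degree and the $w$-degree, and hence so is each $\overline{L^s}$ \cite[Section~5.2]{HS}. Fix $s\ge1$ and put
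\[
 \mathfrak a=\{b\in S_2:bw^{\rho s-1}\in\overline{L^s}\}.
\]
We claim that $\mathfrak a$ is zero in $y$-degree zero, and that its part of $y$-degree one consists of the elements $\sum a_iy_i$ with $(a_1,a_2,a_3)\in Z$.

The substitution $y_i\mapsto g_i$ maps $L^s$ onto the integrally closed ideal $(w^{\rho s})$ of $S_1[w]$. Thus every element of $\mathfrak a$ vanishes under this substitution. This proves the assertion in degree zero and one inclusion in degree one. Conversely, let $b=\sum a_iy_i$ with $(a_1,a_2,a_3)\in Z$. Then
\[
 g_jb=\sum_ia_i(y_ig_j-y_jg_i)\in Q,
\]
so $(u^D,v^D)b\subseteq Q$. The ideal $(u,v)^D$ is integral over $(u^D,v^D)$ and contains $b^D$. Hence $b^\rho\in\overline Q$, and
\[
 (bw^{\rho s-1})^\rho=b^\rho(w^\rho)^{\rho s-1}\in\overline{L^{\rho s}}.
\]
Therefore $bw^{\rho s-1}\in\overline{L^s}$, and the claim follows.

In the minimal bigraded resolution of $\mathfrak a$ over $S_2$, all generators have positive $y$-degree. Its part of $y$-degree one is a free $S_1$-resolution of $Z$, formed by the generators of $y$-degree exactly one. Hence $\reg\mathfrak a\ge\reg Z+1$. The ring $R/\overline{L^s}$ is finite over $S_2$ and has $(S_2/\mathfrak a)w^{\rho s-1}$ as a direct summand. Together with \eqref{eq:regZ}, this gives
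\[
 \beta_s:=\reg\overline{L^s}-\rho s\ge\reg\mathfrak a-1\ge\reg\bb+2
 \qquad(s\ge1).
\]

Finally, put $I=(L_{\rho+1})$. It is generated in degree $\rho(I)=\rho+1=m+\delta+3$. By Lemma~\ref{lem:TZ}(i),
\[
 \reg\overline{I^s}-\rho(I)s=\max\{\beta_s-s,0\}.
\]
This defect exceeds $\reg\bb$ at $s=1$ and is positive for $s\le\reg\bb$. It is zero for $s\gg0$, because the sequence $\beta_s$ is bounded. Both inequalities follow.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:classical}\textup{(ii)}]
Apply Proposition~\ref{prop:examples} with $N=\lfloor d/(2\cdot5^k)\rfloor$. Adjoining the remaining $n-3k-2$ variables does not change $\reg\bb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge3$ we have $2(n+1)\le2^n$, so
\begin{equation}\label{eq:size}
 4\cdot2^{n-1}(n+1)d^n\le(4d)^n.
\end{equation}
Part (i) follows from Proposition~\ref{prop:upper} and Theorem~\ref{thm:classical}(i) in $n+1$ variables.

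For (ii), take $\bb$ from Proposition~\ref{prop:examples} with $N=\lfloor d/5^{k+1}\rfloor\ge2$, and extend it to a polynomial ring in $n-6\ge3k+2$ variables. Since
\[
 m+\delta+3\le5^k(2N+6)\le5^{k+1}N\le d,
\]
Proposition~\ref{prop:lower} gives the required ideal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Proposition~\ref{prop:upper} and \eqref{eq:size} give
\[
 \NN(n,d)\le\RR\bigl(n+1,(4d)^n\bigr)+1.
\]
Conversely, let $d(I)\le d$. The truncation $\bb=(I_d)$ has regularity $\max\{\reg I,d\}$ and is generated by $m\le(d+1)^{n-1}$ forms of degree $d$. Since $m+d+3\le(4d)^n$, Proposition~\ref{prop:lower} gives
\[
 \RR(n,d)\le\NN\bigl(n+6,(4d)^n\bigr).
\]
Taking logarithms and letting $d\to\infty$ proves the two inequalities between the exponents. They imply that the two upper limits agree, and Theorem~\ref{thm:classical} bounds their common value.
\end{proof}

\end{document}
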